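\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\bn}{\overline{\nabla}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Convexity and the mean curvature flow]{Preservation of convexity for the mean curvature flow in Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Riemannian manifolds of dimension at least three in which the mean curvature flow preserves convexity of hypersurfaces. They are characterized by a pointwise inequality between the curvature tensor and its first derivative. In a closed manifold satisfying this inequality every strictly convex hypersurface contracts to a round point. This extends a theorem of Huisken, which gives the same conclusion for locally symmetric spaces of nonnegative curvature.

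We list all such closed manifolds which are three-dimensional or locally conformally flat. The list contains non-symmetric metrics on every sphere. We also show that Huisken's conclusion holds for all metrics close to the standard ones on the complex, quaternionic and octonionic projective spaces, and that no other symmetric space keeps convexity under all small perturbations.
\end{abstract}

\maketitle

\section{Introduction}

Let $(N,g)$ be a connected Riemannian manifold of dimension $n+1\ge 3$. A family of immersions $F:M\times[0,T)\to N$ of a closed connected $n$-manifold $M$ is a solution of the mean curvature flow if
\begin{equation}\label{MCF}
\frac{\partial F}{\partial t}=-H\nu .
\end{equation}
Here $\nu$ is a unit normal field along $M_t=F(M,t)$, and $H$ is the trace of the second fundamental form $h(X,Y)=g(\bn_X\nu,Y)$, where $\bn$ is the connection of $N$. A hypersurface is \emph{convex} if $h\ge0$ and \emph{strictly convex} if $h>0$.

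Huisken \cite{H1} proved that in Euclidean space a strictly convex hypersurface remains so under (\ref{MCF}) and \emph{contracts to a round point}: it shrinks to a point in finite time, and converges smoothly to a round sphere after rescaling. In \cite{H2} he obtained the same convergence in a closed manifold $N$ with sectional curvature at least $-K_1\le 0$ and curvature tensor satisfying $|\bn R|\le L$, provided that initially
\begin{equation}\label{Huisken}
H h>nK_1\, g+\frac{n^2L}{H}\, g .
\end{equation}
If $N$ is locally symmetric and has nonnegative sectional curvature then (\ref{Huisken}) holds for every strictly convex hypersurface. Otherwise it is a further restriction. The constant $L$ enters because the evolution equation for $h$ contains a term linear in $\bn R$ which has no sign.

Later work has dealt with this term in one of two ways. One is to take $N$ symmetric, or to impose a pinching condition which depends on $L$ (see for example \cite{LXZ, PS}). The other is to change the equation. Andrews \cite{A1} showed that the flow by harmonic mean curvature contracts strictly convex hypersurfaces to round points in every closed manifold of nonnegative sectional curvature, and Brendle-Huisken \cite{BH} used a fully nonlinear flow to treat two-convex hypersurfaces.

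This leaves the basic question of exactly which manifolds have the property that the mean curvature flow itself preserves convexity. As far as we know, the only examples until now were the locally symmetric ones, and it was not known whether there are any others. Our first result answers this question.

We use the convention that $K_{ab}=R_{abab}$ is the sectional curvature of the plane spanned by orthonormal vectors $e_a,e_b$. For an orthonormal pair $X,\nu$ define
\begin{equation}\label{E}
E(X,\nu)=2(\bn_X\Ric)(X,\nu)-(\bn_\nu\Ric)(X,X)+(\bn_\nu R)(X,\nu,X,\nu).
\end{equation}

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(i)] Every closed immersed convex hypersurface of $N$ remains convex under the mean curvature flow.
\item[(ii)] Every closed embedded strictly convex hypersurface of $N$ remains convex under the mean curvature flow.
\item[(iii)] For every $p\in N$, every orthonormal basis $e_0,\dots,e_n$ of $T_pN$ and all $\mu_2,\dots,\mu_n>0$ we have, setting $\mu_1=0$,
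\begin{equation}\label{crit}
E(e_1,e_0)\le 2\sum_{l=2}^n\mu_lK_{1l}+2\sum_{1\le k<l\le n}\frac{(R_{kl10})^2}{\mu_k+\mu_l}.
\end{equation}
\end{enumerate}
If these hold and $N$ is closed, then every closed immersed strictly convex hypersurface contracts to a round point. If (\ref{crit}) fails at $p$, then every neighborhood of $p$ contains a closed embedded convex hypersurface $M_0$ such that, for some $\delta>0$, $M_t$ is not convex for any $t\in(0,\delta)$.
\end{theorem}

When these conditions hold we say that \emph{convexity is preserved in $(N,g)$}. The last sum in (\ref{crit}) comes from the Codazzi equation. That equation forces $h$ to have a nonzero gradient wherever $R_{kl10}\neq0$, and the gradient works in favor of convexity.

For closed three-manifolds, and more generally when the Weyl tensor vanishes, we find all solutions of (\ref{crit}). Write $g_0$ for the round metric on the unit sphere $S^{n+1}\subset\mathbb{R}^{n+2}$.

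\begin{theorem}\label{three}
Let $(N,g)$ be closed, and either three-dimensional or locally conformally flat. Then convexity is preserved in $(N,g)$ if and only if $g$ has nonnegative sectional curvature and the universal cover is isometric to one of the following:
\begin{enumerate}
\item[(a)] Euclidean space;
\item[(b)] the product of a line and a round sphere;
\item[(c)] $(S^{n+1},g_0/q)$, where $q$ is a polynomial on $\mathbb{R}^{n+2}$ of degree at most two which is positive on $S^{n+1}$.
\end{enumerate}
\end{theorem}

For example, $g_0/(1+\ve x_1^2)$ has positive sectional curvature and nonconstant scalar curvature for small $\ve>0$. It is not locally symmetric, yet all of its strictly convex hypersurfaces contract to round points. On the other hand a non-round Berger sphere is not conformally flat, so convexity can be lost there, however close it is to the round sphere.

Thus convexity in the round sphere is very sensitive to the metric. Our next result shows that the opposite is true for the other simply connected symmetric spaces of positive curvature.

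\begin{theorem}\label{stable}
Let $(N,\hat g)$ be a closed locally symmetric space. Convexity is preserved for all metrics in some $C^3$ neighborhood of $\hat g$ if and only if the universal cover is, up to scaling, $\mathbb{CP}^m$ or $\mathbb{HP}^m$ with $m\ge2$, or the Cayley plane $\mathbb{OP}^2$.
\end{theorem}

In particular, for every metric sufficiently close to the Fubini-Study metric on $\mathbb{CP}^m$, $m\ge2$, Huisken's condition (\ref{Huisken}) can be replaced by $h>0$. On many manifolds there is no open set of such metrics.

\begin{theorem}\label{generic}
Let $N$ be a closed manifold of dimension three or five, or let $N=S^4$. Then the metrics on $N$ for which convexity is not preserved form an open dense set in the $C^\infty$ topology.
\end{theorem}

To prove that (\ref{crit}) is necessary, we prescribe a fourth order Taylor polynomial at a single point where strict convexity degenerates, and then extend to global convex initial data. This is the method used by Chau-Weinkove \cite{CW} to break concavity for the porous medium equation. Andrews-McCoy-Zheng \cite{AMZ} had earlier given examples of loss of convexity for nonlinear curvature flows in Euclidean space. For sufficiency we use the gradient term in Andrews' form of the tensor maximum principle \cite{A2}. The main point is that, once the Codazzi equation is taken into account, the two arguments lead to the same inequality. Convergence is then reduced to Huisken's theorem using a result of Hamilton \cite{Ha}.

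The paper is arranged as follows. Section \ref{prelim} collects known results and the evolution equation that we need. Theorem \ref{main} is proved in Sections \ref{breaking} and \ref{preserving}, and Theorem \ref{three} in Section \ref{conformal}. Section \ref{perturb} contains the proofs of Theorems \ref{stable} and \ref{generic}.

\section{Preliminaries}\label{prelim}

\subsection{Solutions of the mean curvature flow}
For any closed immersed hypersurface, (\ref{MCF}) has a unique smooth solution on a maximal interval $[0,T)$. On compact subintervals it depends continuously on the initial data in $C^\infty$. Write $A$ for the Weingarten map, so that $h(X,Y)=g(AX,Y)$. Bounds on $A$ imply bounds on all of its derivatives at later times, and if $N$ is closed and $T<\infty$ then $|A|$ is unbounded as $t\to T$ (see \cite{H2}). We will use the following two theorems.

\begin{theorem}[Huisken \cite{H2}]\label{thmH}
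Let $N$ be closed, with sectional curvature at least $-K_1\le0$ and $|\bn R|\le L$. A closed connected immersed hypersurface with $H>0$ which satisfies (\ref{Huisken}) contracts to a round point.
\end{theorem}

\begin{theorem}[Hamilton \cite{Ha}]\label{thmHa}
A complete connected strictly convex hypersurface of $\mathbb{R}^{n+1}$, $n\ge2$, with $h\ge\ve Hg$ for some $\ve>0$ is compact.
\end{theorem}

In Theorem \ref{thmHa} the hypersurface may be immersed, since it bounds a convex region by Sacksteder's theorem \cite{S}.

\subsection{Evolution of a principal curvature}
Write $\nabla$ and $\Delta$ for the connection and Laplacian of the hypersurface, whose metric we also denote by $g$. At a given point let $e_1,\dots,e_n$ be an orthonormal basis of principal directions with principal curvatures $\lambda_1,\dots,\lambda_n$, and put $e_0=\nu$. The indices $k,l,m$ run from $1$ to $n$. The Codazzi equation is
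\begin{equation}\label{codazzi}
\nabla_kh_{lm}-\nabla_lh_{km}=R_{klm0}.
\end{equation}
The next lemma is a form of the evolution equations in \cite{H2}. Since everything depends on the exact expression for the $\bn R$ term, we give the computation.

\begin{lemma}\label{evolution}
Put $\sigma=|A|^2+\Ric_{00}$. Along (\ref{MCF}) we have $\partial_tH=\Delta H+\sigma H$ and
\begin{equation}\label{ev}
g((\partial_tA)e_1,e_1)=\Delta h_{11}+\sigma\lambda_1+2\sum_lK_{1l}(\lambda_l-\lambda_1)-E(e_1,e_0).
\end{equation}
\end{lemma}

\begin{proof}
The first variation formula for $A$ is
\begin{equation}\label{variation}
g((\partial_tA)e_1,e_1)=\nabla_1\nabla_1H+H(\lambda_1^2+K_{10}),
\end{equation}
and its trace is the equation for $H$. Regard $C_{klm}=R_{klm0}$ as a tensor on $M$. Using (\ref{codazzi}) twice, and the Gauss equation to commute derivatives,
$$\nabla_1\nabla_1H=\Delta h_{11}+\sum_l(K_{1l}+\lambda_1\lambda_l)(\lambda_l-\lambda_1)+\sum_l(\nabla_lC_{1l1}+\nabla_1C_{1ll}).$$
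Since $\bn_XY=\nabla_XY-h(X,Y)\nu$ and $\bn_X\nu=AX$,
\begin{align*}
\sum_l\nabla_lC_{1l1}&=\sum_l\bn_lR_{1l10}+(\lambda_1-H)K_{10}+\sum_l\lambda_lK_{1l},\\
\sum_l\nabla_1C_{1ll}&=-\bn_1\Ric_{10}+\lambda_1\Ric_{00}-\lambda_1K_{10}-\lambda_1\sum_lK_{1l}.
\end{align*}
The contracted second Bianchi identity in $N$ gives
$$\bn_0R_{1010}+\sum_l\bn_lR_{1l10}=\bn_0\Ric_{11}-\bn_1\Ric_{10}.$$
Substituting these into (\ref{variation}) yields (\ref{ev}).
\end{proof}

\subsection{First consequences of the inequality}
For an orthonormal pair $X,\nu$ let $\tau(X,\nu)$ be the norm of the restriction of the two-form $R(\cdot,\cdot,X,\nu)$ to $\nu^\perp$, so that
$$\tau(e_1,e_0)^2=\sum_{1\le k<l\le n}(R_{kl10})^2 .$$

\begin{lemma}\label{simple}
\begin{enumerate}
\item[(a)] Condition (iii) of Theorem \ref{main} implies that the sectional curvature is nonnegative, and that $E(X,\nu)=0$ whenever $\tau(X,\nu)=0$.
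\item[(b)] If the sectional curvature is at least $\kappa\ge0$ and $|E|\le4\sqrt{\kappa}\,\tau$ for all orthonormal pairs, then condition (iii) holds.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $\mu_2\to\infty$ in (\ref{crit}) to get $K_{12}\ge0$. If $\tau(e_1,e_0)=0$, let all $\mu_l\to0$ to get $E(e_1,\pm e_0)\le0$, and note that $E$ is odd in $\nu$. For (b), put $\mu=\sum_l\mu_l$. The right hand side of (\ref{crit}) is at least $2\kappa\mu+2\tau^2/\mu\ge4\sqrt\kappa\,\tau$.
\end{proof}

\section{Convexity breaking}\label{breaking}

In this section we show that (ii) implies (iii) in Theorem \ref{main}, and prove the last assertion of that theorem. Assume that (\ref{crit}) fails for a basis $e_0,\dots,e_n$ of $T_pN$ and numbers $\mu_1=0$, $\mu_2,\dots,\mu_n>0$. We first construct a piece of hypersurface near $p$.

\begin{lemma}\label{local}
There is an embedded hypersurface $\Sigma$ through $p$, with $\nu(p)=e_0$, such that:
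\begin{enumerate}
\item[(i)] At $p$ we have $Ae_l=\mu_le_l$ for $l=1,\dots,n$.
\item[(ii)] $h>0$ on $\Sigma\setminus\{p\}$.
\item[(iii)] The right hand side of (\ref{ev}) is negative at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(x_0,x)=(x_0,x_1,\dots,x_n)$ be the normal coordinates at $p$ given by our basis. We take
$$\Sigma=\{x_0+w(x)=0\},\qquad w=\frac12\sum_l\mu_lx_l^2+P_3+P_4,$$
where $P_d$ is a homogeneous polynomial of degree $d$ to be determined. In the coordinates $x$ on $\Sigma$,
$$h_{kl}=\omega(x,w,Dw)\,\partial_k\partial_lw+b_{kl}(x,w,Dw),$$
for smooth functions with $\omega(0)=1$ and $b_{kl}(0)=0$. The induced metric is a smooth function of $(x,w,Dw)$. Hence (i) holds. Moreover, adding $P_d$ to $w$ changes $h_{kl}$ by $\partial_k\partial_lP_d+O(|x|^{d-1})$ and changes the metric by $O(|x|^{d-1})$.

We first choose $P_3$. Put $T_{kl}=\nabla_kh_{l1}(p)$. By (\ref{codazzi}) we have $T_{kl}-T_{lk}=R_{kl10}$. The polynomial $P_3$ contributes $\partial_k\partial_l\partial_1P_3$ to $T_{kl}$, and this can be any symmetric matrix. So we may arrange that
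\begin{equation}\label{T}
T_{kk}=0,\qquad T_{kl}=\frac{\mu_l}{\mu_k+\mu_l}R_{kl10}\quad\textrm{for }k\neq l,
\end{equation}
since this matrix has the required antisymmetric part.

The smallest principal curvature $\lambda_1$ is simple at $p$, so it is smooth nearby. We have $\lambda_1(p)=0$ and $\nabla_k\lambda_1(p)=T_{k1}=0$. The polynomial $P_4$ does not affect (\ref{T}), and changes $\lambda_1$ by $\partial_1^2P_4+O(|x|^3)$. As $\partial_1^2P_4$ can be any quadratic form, for a given $\ve>0$ we may choose $P_4$ so that
$$\lambda_1=\frac{\ve}{2}|x|^2+O(|x|^3).$$
After shrinking $\Sigma$, this gives (ii).

By the formula for the second derivative of a simple eigenvalue, and (\ref{T}), we have at $p$
$$\Delta h_{11}=\Delta\lambda_1+2\sum_{k=1}^n\sum_{l=2}^n\frac{T_{kl}^2}{\mu_l}=n\ve+2\sum_{k<l}\frac{(R_{kl10})^2}{\mu_k+\mu_l}.$$
The right hand side of (\ref{ev}) at $p$ is therefore
$$n\ve+2\sum_{k<l}\frac{(R_{kl10})^2}{\mu_k+\mu_l}+2\sum_l\mu_lK_{1l}-E(e_1,e_0).$$
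Since (\ref{crit}) fails, this is negative if $\ve$ is small.
\end{proof}

Next we close up $\Sigma$, by cutting it with a small ball and rounding the corner.

\begin{lemma}\label{closing}
Every neighborhood of $p$ contains a closed connected embedded hypersurface $M_0$ which agrees with $\Sigma$ near $p$ and has $h>0$ on $M_0\setminus\{p\}$.
\end{lemma}

\begin{proof}
Let $f=x_0+w(x)$ and $f_2=x_0^2+|x|^2-r^2$. We work in the geodesic ball $B_{2r}(p)$, with $r$ so small that $\bn^2f_2>0$ there, that (ii) of Lemma \ref{local} holds on all of $\{f=0\}\cap B_{2r}(p)$, and that $df$ and $df_2$ are linearly independent along the compact set $\Gamma=\{f=f_2=0\}$. Along $\Gamma$ the form $\bn^2f$ is positive definite on $\ker df$. Hence for a large constant $C$ the function $f_1=e^{Cf}-1$ satisfies
$$\bn^2f_1=Ce^{Cf}(\bn^2f+C\,df\otimes df)>0\quad\textrm{along }\Gamma .$$
Fix a neighborhood $U$ of $\Gamma$ on which $\bn^2f_1>0$ and $df_1,df_2$ are independent.

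For $0<\eta<r^2$ let $\rho$ be a smooth convex function on $\mathbb{R}$ with $\rho(s)=|s|$ for $|s|\ge\eta$, and define
$$G=\tfrac12\big(f_1+f_2+\rho(f_1-f_2)\big).$$
Then $\max(f_1,f_2)\le G\le\max(f_1,f_2)+\eta$, so $\{G=0\}$ is compact. Consider a point of this set. If $|f_1-f_2|>\eta$, then near this point $\{G=0\}$ agrees with $\Sigma$ or with $\partial B_r(p)$. This is the case at $p$. If $|f_1-f_2|\le\eta$, then $-2\eta\le f_1,f_2\le0$, so the point lies in $U$ provided $\eta$ is small. There, with $\theta=(1+\rho')/2\in[0,1]$,
$$dG=\theta\,df_1+(1-\theta)\,df_2\neq0,\qquad\bn^2G\ge\theta\,\bn^2f_1+(1-\theta)\bn^2f_2>0 .$$
We take $M_0$ to be the component of $\{G=0\}$ containing $p$, with $\nu=\bn G/|\bn G|$.
\end{proof}

Let $M_t$ be the flow starting at $M_0$. By Lemma \ref{evolution} and part (iii) of Lemma \ref{local} we have $\lambda_1(p,0)=0$ and $\partial_t\lambda_1(p,0)<0$. So there exists $\delta>0$ with $\lambda_1(p,t)<0$ for $t\in(0,\delta)$. This is the last assertion of Theorem \ref{main}.

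To contradict (ii) we need strictly convex initial data. Let $\chi$ be a smooth function on $M_0$ equal to $-x_1^2$ near $p$, and let $M^s_0$ be the normal graph of $s\chi$ over $M_0$. Since $\chi$ and $d\chi$ vanish at $p$, the first variation formula gives $\partial_s\lambda_1=-\nabla_1\nabla_1\chi=2$ at $p$ when $s=0$. Hence for small $s>0$ we have $\lambda_1>0$ on a fixed neighborhood of $p$, and also outside it by continuity. Thus $M_0^s$ is embedded and strictly convex. By continuous dependence on the initial data, its evolution is not convex at time $\delta/2$ if $s$ is small. This proves that (ii) implies (iii).

\section{Convexity preservation and round points}\label{preserving}

In this section we complete the proof of Theorem \ref{main}. Clearly (i) implies (ii), so we assume (iii). By Lemma \ref{simple} the sectional curvature is nonnegative, and in particular $\sigma\ge|A|^2$. The next lemma shows that no hypersurface does worse than the one chosen in (\ref{T}). The smallest principal curvature $\lambda_1$ need not be simple.

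\begin{lemma}\label{minimum}
At a point $p$ where $\lambda_1$ attains its minimum over $M_t$,
$$g((\partial_tA)e_1,e_1)\ge\sigma\lambda_1 .$$
\end{lemma}

\begin{proof}
The tensor $B=h-\lambda_1(p)g$ is nonnegative on $M_t$, and $e_1$ is a null vector at $p$. Given an antisymmetric matrix $(a_{kl})$, extend $e_1$ to a vector field $V$ with $\nabla_kV=\sum_la_{kl}e_l$ at $p$. The function $B(V,V)$ has a minimum at $p$. Hence at $p$, using (\ref{codazzi}),
\begin{align*}
0\le\Delta(B(V,V))&=\Delta h_{11}+4\sum_{k,l}a_{kl}\nabla_kh_{l1}+2\sum_{k,l}(\lambda_l-\lambda_1)a_{kl}^2\\
&=\Delta h_{11}+4\sum_{k<l}a_{kl}R_{kl10}+2\sum_{k<l}(\lambda_k+\lambda_l-2\lambda_1)a_{kl}^2 .
\end{align*}
For $\ve>0$ put $\mu_1=0$ and $\mu_l=\lambda_l-\lambda_1+\ve$ for $l\ge2$. Choose $a_{kl}=-R_{kl10}/(\mu_k+\mu_l)$ for $k\neq l$. Since $\lambda_k+\lambda_l-2\lambda_1\le\mu_k+\mu_l$, we obtain
$$\Delta h_{11}\ge2\sum_{k<l}\frac{(R_{kl10})^2}{\mu_k+\mu_l}\ge E(e_1,e_0)-2\sum_l\mu_lK_{1l},$$
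where the second inequality is (\ref{crit}). Now let $\ve\to0$ and apply (\ref{ev}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\phi(t)$ be the minimum of $\lambda_1$ on $M_t$. It is the minimum of the smooth function $h(v,v)/g(v,v)$ over the projectivized tangent bundle of $M$. So it is locally Lipschitz, and wherever it is differentiable its derivative is the time derivative of this function at any minimizer. At a unit eigenvector $e_1$ that time derivative equals $g((\partial_tA)e_1,e_1)$. By Lemma \ref{minimum},
\begin{equation}\label{phi}
\phi'\ge\sigma\phi\quad\textrm{for almost every }t,
\end{equation}
with $\sigma$ evaluated at a minimum point. Since $\sigma$ is bounded on compact time intervals, $\phi(0)\ge0$ implies $\phi(t)\ge0$. This proves (i).

Now suppose that $N$ is closed and $\phi(0)>0$. Then (\ref{phi}) gives $\phi'\ge n\phi^3$, so $\lambda_1\ge\phi(0)$ along the flow and $T<\infty$.

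We claim that $h\ge\ve Hg$ on $[0,T)$ for some $\ve>0$. Let $\psi(t)$ be the minimum of $\lambda_1/H$ on $M_t$. At a minimum point $e_1$ is a null vector of the nonnegative tensor $h-\psi Hg$, so $\Delta h_{11}\ge\psi\Delta H$. Let $C$ be the maximum of $|E|$. By Lemma \ref{evolution}, for almost every $t$,
$$\psi'=\frac1H\Big(\Delta h_{11}-\psi\Delta H+2\sum_lK_{1l}(\lambda_l-\lambda_1)-E\Big)\ge-\frac CH=-\frac{C\psi}{\lambda_1}\ge-\frac{C\psi}{\phi(0)} .$$
The claim follows with $\ve=\psi(0)e^{-CT/\phi(0)}$.

Since $|A|\le H$, there are points $p_j$ and times $t_j\to T$ such that
$$H_j:=H(p_j,t_j)=\max_{M\times[0,t_j]}H\to\infty .$$
Rescale parabolically about $(p_j,t_j)$ by the factor $H_j$. The rescaled flows have $|A|\le1$ for $t\le0$. So a subsequence converges smoothly, as pointed immersions, to a complete connected mean curvature flow in $\mathbb{R}^{n+1}$ defined for $t\le0$. The limit has $H\ge0$ and $h\ge\ve Hg$, and $H=1$ at the base point at time $0$. By the strong maximum principle $H>0$ everywhere at time $0$, and by Theorem \ref{thmHa} this time slice is compact. As $M$ is connected, it is the smooth limit of the whole of the rescaled hypersurfaces $M_{t_j}$. Hence $\lambda_1\ge cH_j$ on $M_{t_j}$ for large $j$ in the subsequence, with $c>0$ independent of $j$. Thus some $M_{t_j}$ satisfies (\ref{Huisken}), and Theorem \ref{thmH} shows that the flow contracts to a round point.
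\end{proof}

\section{Three-manifolds and conformally flat manifolds}\label{conformal}

In this section we prove Theorem \ref{three}. Under its hypotheses the Weyl tensor vanishes, so that
\begin{equation}\label{schouten}
R_{abcd}=S_{ac}g_{bd}+S_{bd}g_{ac}-S_{ad}g_{bc}-S_{bc}g_{ad},
\end{equation}
where $S$ is the Schouten tensor, and $\Ric=(n-1)S+(\tr S)g$. Write $D(X,Y,Z)=(\bn_XS)(Y,Z)$ and $v=d\tr S$. The contracted Bianchi identity says that $v=\operatorname{div}S$. From (\ref{E}) and (\ref{schouten}),
\begin{equation}\label{ED}
E(X,\nu)=2(n-1)D(X,X,\nu)-(n-2)D(\nu,X,X)+D(\nu,\nu,\nu)-v(\nu).
\end{equation}
We first show that in this setting the inequality (\ref{crit}) reduces to an equation.

\begin{lemma}\label{equation}
Assume (\ref{schouten}). Then convexity is preserved if and only if the sectional curvature is nonnegative and there is a one-form $\varphi$ with
\begin{equation}\label{star}
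\bn_aS_{bc}=\varphi_ag_{bc}+\varphi_bg_{ac}+\varphi_cg_{ab}.
\end{equation}
\end{lemma}

\begin{proof}
If (\ref{star}) holds then $v=(n+3)\varphi$, and (\ref{ED}) gives $E=0$. With nonnegative sectional curvature, this implies (\ref{crit}).

Conversely, assume (\ref{crit}). For $1\le k<l\le n$ we have $R_{kl10}=\delta_{k1}S_{l0}$. So $\tau(X,\nu)=0$ whenever $S\nu$ lies in the span of $X$ and $\nu$, and by Lemma \ref{simple} we have $E(X,\nu)=0$ for these pairs. For the rest of the proof, indices refer to an orthonormal basis $u_1,\dots,u_{n+1}$ of eigenvectors of $S$ at a point.

First take $\nu=u_k$ and any unit $X\perp u_k$. By (\ref{ED}), the quadratic form $2(n-1)D(X,X,u_k)-(n-2)D(u_k,X,X)$ on $u_k^\perp$ is a multiple of $|X|^2$. For distinct $i,j,k$ this gives
$$(n-1)(D_{ijk}+D_{jki})=(n-2)D_{kij}.$$
Summing cyclically we get $D_{ijk}+D_{jki}+D_{kij}=0$, and then $(2n-3)D_{kij}=0$. So all components with distinct indices vanish.

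Next take $X=cu_1+su_i$ and $\nu=-su_1+cu_i$, where $i\neq1$ and $c^2+s^2=1$. Put $\alpha=D_{111}$, $\beta_i=D_{ii1}$ and $\gamma_i=D_{1ii}$. The part of (\ref{ED}) which is odd in $s$ is
$$\big((n-2)\gamma_i-2(n-1)\beta_i-\alpha+v_1\big)s^3+\big((2n-3)\gamma_i-n\alpha+v_1\big)sc^2 .$$
Both coefficients vanish. It follows that $\gamma_i$, and hence $\beta_i$, is independent of $i$. From the two expressions for $v$ we have $v_1=\alpha+\sum_{i\neq1}\gamma_i=\alpha+\sum_{i\ne1}\beta_i$, so $\beta_i$ and $\gamma_i$ have a common value $\varphi_1$. The second coefficient is now $(n-1)(3\varphi_1-\alpha)$, so $\alpha=3\varphi_1$. The same argument applies with any other index in place of $1$, and (\ref{star}) follows.
\end{proof}

Equation (\ref{star}) says that $g$ belongs to one of Gray's classes of Einstein-like metrics (see \cite{G} and \cite[Chapter 16]{B}, and also \cite{IP, J} for related classification results and examples). We need its solutions only on the sphere, where there is a short direct argument.

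\begin{lemma}\label{quadratic}
Let $q$ be a smooth positive function on $S^{n+1}$. The metric $g=g_0/q$ satisfies (\ref{star}) if and only if $q$ is the restriction of a polynomial of degree at most two.
\end{lemma}

\begin{proof}
Since $g$ is conformally flat its Cotton tensor vanishes, which means that $D$ is totally symmetric. So (\ref{star}) holds exactly when the cubic form $D(Z,Z,Z)$ is divisible by $g_0(Z,Z)$. Equivalently, it vanishes for all complex tangent vectors $Z$ with $g_0(Z,Z)=0$.

Fix such a $Z$, and let $\nabla^0$ be the connection of $g_0$. Write $q_Z$, $q_{ZZ}$, $q_{ZZZ}$ for the covariant derivatives of $q$ with respect to $\nabla^0$, evaluated on $Z$. The formulas for a conformal change give $\bn_ZZ-\nabla^0_ZZ=-(q_Z/q)Z$ and
$$S=\frac{\nabla^0dq}{2q}-\frac{dq\otimes dq}{4q^2}+\xi g_0$$
for some function $\xi$. Therefore
$$D(Z,Z,Z)=\left(\frac{q_{ZZZ}}{2q}-\frac{q_Zq_{ZZ}}{q^2}+\frac{q_Z^3}{2q^3}\right)+\frac{2q_Z}{q}\left(\frac{q_{ZZ}}{2q}-\frac{q_Z^2}{4q^2}\right)=\frac{q_{ZZZ}}{2q}.$$
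Thus (\ref{star}) is equivalent to the linear condition that $q_{ZZZ}=0$ for all null $Z$.

The complex-valued solutions of this condition form a closed rotation invariant subspace of $C^\infty(S^{n+1})$. It is therefore the closed span of some of the spaces $\mathcal H_k$ of spherical harmonics of degree $k$, since these are irreducible and mutually inequivalent. It suffices to test one element of each. Take $\ell^k\in\mathcal H_k$, where $\ell=x_1+\sqrt{-1}\,x_2$. Since $\nabla^0d\ell=-\ell g_0$, we have $\ell_{ZZ}=\ell_{ZZZ}=0$ and
$$(\ell^k)_{ZZZ}=k(k-1)(k-2)\ell^{k-3}\ell_Z^3 .$$
This vanishes identically if and only if $k\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
The spaces in (a) and (b) have $\bn S=0$, and those in (c) satisfy (\ref{star}) by Lemma \ref{quadratic}. So the conditions are sufficient, by Lemma \ref{equation}.

Conversely, suppose that convexity is preserved. Then the sectional curvature is nonnegative and (\ref{star}) holds. In particular the Cotton tensor vanishes, so $N$ is locally conformally flat also in dimension three. If the universal cover $\tilde N$ is compact, it is conformally diffeomorphic to the round sphere by Kuiper's theorem \cite{K}, and Lemma \ref{quadratic} gives (c).

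If $\tilde N$ is not compact, it splits isometrically as $\mathbb{R}\times N'$ by the Cheeger-Gromoll theorem \cite{CG}. Let $e$ be the unit vector field along the first factor. Since $\bn_eS=0$, equation (\ref{star}) gives $2\varphi(e)g(e,\cdot)+\varphi=0$. Hence $\varphi=0$ and $S$ is parallel. Planes containing $e$ are flat, so by (\ref{schouten}) we have $S(X,X)=-S(e,e)$ for all unit $X\perp e$. Then $N'$ has constant curvature $-2S(e,e)\ge0$, which gives (a) or (b).
\end{proof}

\section{Perturbing the ambient metric}\label{perturb}

In this section we prove Theorems \ref{stable} and \ref{generic}. Both come down to deciding whether $\tau$ has a zero.

\begin{lemma}\label{unstable}
Suppose that $g$ has a plane of nonpositive curvature, or that $\tau(X,\nu)=0$ for some orthonormal pair. Then $g$ is a $C^\infty$ limit of metrics for which convexity is not preserved.
\end{lemma}

\begin{proof}
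Take normal coordinates at the point $p$ in question and consider $g_\ve=e^{2\ve f}g$, where $\ve>0$ and $f$ has compact support. In the first case let $f=\sum_ax_a^2$ near $p$. This lowers all sectional curvatures at $p$ by $4\ve$, and Lemma \ref{simple} applies.

In the second case choose the coordinates so that $\partial_0=\nu$ and $\partial_1=X$ at $p$, and let $f=-x_0x_1^2/2$ near $p$. Then $g_\ve$ and $g$ agree to second order at $p$, so $\tau(X,\nu)$ is still zero. The change in $\bn R$ at $p$ is the derivative of the right hand side of (\ref{schouten}) with $S$ replaced by $-\ve\bn^2f$. So the change in $E(X,\nu)$ is given by (\ref{ED}) with $D(X,X,\nu)=D(\nu,X,X)=v(\nu)=\ve$ and $D(\nu,\nu,\nu)=0$, and equals $(n-1)\ve$. Thus $E(X,\nu)\neq0$ for all small $\ve>0$, and again Lemma \ref{simple} applies.
\end{proof}

\begin{lemma}\label{cross}
On $\mathbb{CP}^m$ and $\mathbb{HP}^m$ with $m\ge2$, and on $\mathbb{OP}^2$, we have $\tau(X,\nu)>0$ for every orthonormal pair.
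\end{lemma}

\begin{proof}
For $\mathbb{CP}^m$ with complex structure $J$ and holomorphic sectional curvature $4$, and for $U,V\perp\nu$,
$$R(U,V,X,\nu)=g(U,JX)g(V,J\nu)-g(U,J\nu)g(V,JX)+2g(U,JV)g(X,J\nu).$$
If $g(X,J\nu)\neq0$, take a unit vector $V$ orthogonal to $\nu$ and $J\nu$, which exists as $m\ge2$, and put $U=JV$. This gives the value $2g(X,J\nu)$. If $g(X,J\nu)=0$, then $U=JX$ and $V=J\nu$ are orthogonal to $\nu$ and give the value $1$.

For the other spaces, note that $R(\cdot,\cdot,X,\nu)$ lies in the holonomy algebra, which is $\mathfrak{sp}(m)\oplus\mathfrak{sp}(1)$ or $\mathfrak{spin}(9)$. It is nonzero because the curvature is positive. If it vanished on $\nu^\perp$ it would have rank two. But these algebras have no elements of rank two. Indeed, after conjugating into a maximal torus, an element rotates mutually orthogonal planes with speeds $a\pm b_j$ ($j=1,\dots,m$) in the first case, and $(a\pm b\pm c\pm d)/2$ in the second. In each case the speeds fall into at least two pairs, all with the same sum, so it is impossible for exactly one speed to be nonzero.
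\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Suppose that the universal cover is one of the listed spaces. By Lemma \ref{cross} and compactness there are $\kappa,\tau_0>0$ such that every metric sufficiently $C^2$ close to $\hat g$ has sectional curvature at least $\kappa$ and $\tau\ge\tau_0$. Since $E=0$ for $\hat g$, every metric sufficiently $C^3$ close to $\hat g$ has $|E|\le4\sqrt\kappa\,\tau_0$. By Lemma \ref{simple} and Theorem \ref{main}, convexity is preserved for these metrics.

Conversely, suppose that convexity is preserved near $\hat g$. By Lemma \ref{unstable}, $\hat g$ has positive curvature and $\tau>0$. The first condition means that the universal cover is a compact symmetric space of rank one. The second excludes the round sphere, for which $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
The failure of (\ref{crit}) is an open condition. By Lemma \ref{unstable} it suffices to show that $\tau$ has a zero for every metric on $N$. Suppose instead that for every unit vector $\nu$ the linear map
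\begin{equation}\label{injective}
\nu^\perp\to\Lambda^2\nu^\perp,\qquad X\mapsto R(\cdot,\cdot,X,\nu)|_{\nu^\perp},
\end{equation}
is injective. This is impossible if $\dim N=3$, since the two spaces then have dimensions two and one.

Let $\dim N=5$ and fix $p\in N$. On the projective space $\mathbb{RP}^4$ of $T_pN$, let $\mathcal L$ be the tautological line bundle and $\mathcal Q=\mathcal L^\perp$. Then (\ref{injective}) embeds $\mathcal Q\otimes\mathcal L\cong T\mathbb{RP}^4$ in $\Lambda^2\mathcal Q$, with a complement $\mathcal C$ of rank two. The bundle $\Lambda^2\mathcal Q\oplus(\mathcal Q\otimes\mathcal L)=\Lambda^2T_pN$ is trivial. So if $a$ generates $H^1(\mathbb{RP}^4;\mathbb{Z}/2)$, the total Stiefel-Whitney class of $\mathcal C$ is
$$(1+a)^{-10}=(1+a)^6=1+a^2+a^4 .$$
This is impossible for a bundle of rank two.

Finally let $N=S^4$, and fix an orientation. The Hodge star of $\nu^\perp$ turns (\ref{injective}) into an invertible endomorphism $B_\nu$ of $\nu^\perp$, which is trace free by the first Bianchi identity. The unit tangent bundle is connected, so after changing the sign of $B$ if necessary we have $\det B_\nu>0$ for all $\nu$. By Descartes' rule of signs $B_\nu$ has exactly one positive eigenvalue, counted with multiplicity. Its eigenspaces form a line bundle over the unit tangent bundle.

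Identify $TN$ isometrically with the tangent bundle of the round sphere. The unit tangent bundle is then the Stiefel manifold $V_2(\mathbb{R}^5)$, which is simply connected, so our line bundle has a unit section. This defines a section of the projection $V_3(\mathbb{R}^5)\to V_2(\mathbb{R}^5)$, and hence an injection of $\pi_3(V_2(\mathbb{R}^5))=\mathbb{Z}/2$ into $\pi_3(V_3(\mathbb{R}^5))=\pi_3(SO(5)/SO(2))=\mathbb{Z}$. This contradiction completes the proof.
\end{proof}

\end{document}
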